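# Bounded Termination of Convex Constraint Loops is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constraint loop is given by a formula relating the values of its variables before and after one iteration. We study whether such a loop has a bound on the length of its executions that does not depend on the initial state. For polynomial constraints this is equivalent to termination over every real closed field. Our main result is that the problem is decidable, in every dimension, for all convex semialgebraic transition relations. It follows from a first-order characterisation valid for arbitrary convex relations. We also find the exact limit of decidability: adding a finite set of semialgebraic relations to linear constraints keeps the problem decidable if and only if each of them is essentially convex.

## 1 Introduction

Few classes of loops admit a complete termination analysis, and fewer still allow both non-determinism and non-linear arithmetic. We consider loops of the form

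$$\mathsf{while}\ \ \exists x'\,(x,x')\in K\ \ \mathsf{do}\ \ x:=\text{some }x'\text{ with }(x,x')\in K,$$

where $K\subseteq\mathbb R^d\times\mathbb R^d$. When $K$ is a polyhedron, this is a *linear constraint loop*. When $K$ is only required to be convex, the loop may use ellipsoidal disturbances, convex polynomial inequalities and linear matrix inequalities.

A *run* of length $N$ is a sequence $x_0,\dots,x_N$ with $(x_n,x_{n+1})\in K$ for all $n<N$. The loop *terminates over $\mathbb R$* if it has no infinite run. It has *bounded termination*, also called constant runtime, if the lengths of its runs are bounded. Otherwise we call $K$ *long*. For instance, $x\ge0\wedge x'=x-1$ terminates over $\mathbb R$ but is long. For semialgebraic $K$, Tarski's transfer principle and the compactness theorem show that $K$ is long exactly when it has an infinite run over some real closed extension of $\mathbb R$.

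Termination over $\mathbb R$ was shown decidable for deterministic linear loops by Tiwari [16], and for linear constraint loops in dimension 2 by Guilmant, Lefaucheux, Ouaknine and Worrell [10]. Karimov, Ouaknine and Worrell [12] recently settled all dimensions. Bounded termination arises in the study of multiphase ranking functions [3]. Frohn, Giesl, Giesl and Lommen [9] decide it for deterministic linear loops with real eigenvalues. For polyhedra it is closely related, through Farkas' lemma, to the positivity problem for polynomial modules studied by Einsiedler, Mouat and Tuncel [7], and we make no claim of novelty in that case.

All these decision procedures are for linear constraints. The arguments of [10, 12] follow a run to infinity inside the recession cone of $K$, and this fails for curved sets. The loop

$$x\ge 2\ \wedge\ x'\ge x^2 \tag{1}$$

has infinite runs, all of at least doubly exponential growth. Yet its recession cone has no infinite run other than zero.

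In this paper we characterise long convex relations by a finite witness. An *open cone* is a non-empty convex set that is stable under positive scaling and open in its linear span. Given a relation $C\subseteq V^2$ and a subspace $U\subseteq V$, we write $C/U$ for the image of $C$ in $(V/U)^2$. The witness consists of successive quotients of the following kinds.

**Definition 1.** Let $C\subseteq V^2$ be an open cone. A non-zero subspace $U\subseteq V$ is *removable* for $C$ if one of the following holds.

- **(R1)** There are $r\le\dim V$ and a run $b_0,\dots,b_{r+1}$ of $C$ with the following property. For every $u\in U$ there are $x_0,\dots,x_{r+1}\in V$ such that $x_0=b_0$, every $x_i-b_i$ lies in $U$, the sequence $x_0,\dots,x_r$ is a run of $C$, and $(x_r+u,\,x_{r+1})\in C$.
- **(R2)** Condition (R1) holds for the converse relation $\{(x',x)\mid (x,x')\in C\}$.
- **(R3)** $U=\mathbb Rv$, where $(v,\lambda v)\in\overline C$ for some $\lambda>0$.

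Informally, (R1) says that an arbitrary mismatch in $U$ can be repaired by revising the last $r$ steps of a run.

**Definition 2.** Let $K\subseteq\mathbb R^d\times\mathbb R^d$ and $V=\mathbb R^{d+1}$. Put
$$\widehat K=\{((h,hx),(h,hx'))\mid h>0,\ (x,x')\in K\}\subseteq V^2.$$
A *witness* for $K$ consists of subspaces $W\subseteq V^2$ and $\{0\}=U_0\subsetneq\dots\subsetneq U_m\subseteq V$ such that:

- **(W1)** the two projections of $W$ to $V$ have the same image;
- **(W2)** the interior $C_W$ of $\overline{\widehat K\cap W}$, taken in $W$, is an open cone;
- **(W3)** $U_{i+1}/U_i$ is removable for $C_W/U_i$, for all $i<m$;
- **(W4)** $(0,0)\in C_W/U_m$.

For the loop (1), take $W=\{h=h'\}$. The $x$-axis is removable by (R1) with $r=1$, and the remaining line is removable by (R3) with $\lambda=1$.

Following Bodirsky, Jonsson and von Oertzen [6], a set $S$ is *essentially convex* if, for all $p,q\in S$, only finitely many points of the segment $[p,q]$ lie outside $S$. This allows constraints such as $x\ne y$. Our main result is as follows.

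**Theorem 3.** *Let $K\subseteq\mathbb R^d\times\mathbb R^d$ be either convex, or semialgebraic and essentially convex. Then $K$ is long if and only if it has a witness.*

In the convex case, $K$ need not be closed or definable in any sense. The existence of a witness is a first-order property of $K$, and this gives the positive half of the following classification.

Let $\Gamma$ be a finite set of semialgebraic relations defined over $\mathbb Q$. A *$\Gamma$-loop* is a conjunction of linear inequalities with real algebraic coefficients and of relations from $\Gamma$, applied to the variables $x,x'$.

**Theorem 4.**

1. *Bounded termination is decidable for loops given by an essentially convex semialgebraic set. For fixed $d$, it is decidable in polynomial time from a quantifier-free description with integer coefficients and densely written polynomials.*
2. *If some relation in $\Gamma$ is not essentially convex, then bounded termination and termination over $\mathbb R$ are both undecidable for $\Gamma$-loops.*

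*Hence bounded termination of $\Gamma$-loops is decidable if and only if every relation in $\Gamma$ is essentially convex.*

We do not settle termination over $\mathbb R$ for general convex semialgebraic loops. Theorem 4 shows that essential convexity is necessary for its decidability, and we leave open whether it is sufficient.

Two ingredients of the proof come from earlier work. Eigenvectors of convex relations, as in (R3), go back to the theory of convex processes [1, 8]. Induction by quotients, with eigenvectors supplied by Kakutani's theorem, is used for polyhedra in [12]. The new ingredient is (R1), together with the proof that it accounts for all super-exponential growth in an arbitrary convex relation.

## 2 Preliminaries

### 2.1 Key notations

All vector spaces are real, finite-dimensional and equipped with a norm. We write $V^*$ for the dual of $V$ and $\overline S$ for the closure of $S$. The elements of a relation are its *transitions*.

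For a relation $C$, let $\mathcal R_N(C)\subseteq V^{N+1}$ be the set of its runs of length $N$. Let
$$T_n(C)=\{(x_n,x_{n+1})\mid x\in\mathcal R_{2n+1}(C)\}$$
be the set of transitions that extend by $n$ steps in both directions. These sets decrease with $n$.

### 2.2 Convex Sets

A convex set is *relatively open* if it is open in its affine hull. We use the following standard facts [15, §6].

- Linear images, products, and non-empty linear preimages and finite intersections of relatively open convex sets are relatively open.
- A convex set and its closure have the same relative interior.
- An open cone $C$ satisfies $C+\overline C\subseteq C$.

In particular, if $C$ is an open cone then so is $C/U$, and so is $\mathcal R_N(C)$ whenever it is non-empty.

The next lemma says that a bound on a single fibre controls all the fibres.

**Lemma 5.** *Let $G$ be relatively open and convex, let $b\in G$, let $\rho$ be a linear map and let $t$ be a linear form. If $t$ is bounded above on $\{g\in G\mid\rho(g)=\rho(b)\}$, then there is $L$ such that*
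$$t(g)\le L(1+\|\rho(g)\|)\qquad\text{for all }g\in G.$$

*Proof.* Let $D$ be the span of $G-b$, and let $s:\rho(D)\to D$ be a linear right inverse of $\rho$. Choose $c\in(0,\frac12]$ such that $b-z\in G$ for all $z\in D$ with $\|z\|\le2c\|s\|$.

Given $g\in G$, put $\delta=\rho(g-b)$ and $\theta=c/(1+\|\delta\|)$. Then $q=b-\frac{\theta}{1-\theta}s(\delta)$ lies in $G$. By convexity, so does
$$\theta g+(1-\theta)q=b+\theta\,(g-b-s(\delta)).$$
This point has the same image under $\rho$ as $b$. Therefore $\theta\,t(g-b-s(\delta))\le L_0$ for a constant $L_0$ independent of $g$, and
$$t(g)\le t(b)+t(s(\delta))+L_0(1+\|\delta\|)/c.$$
The right-hand side is $O(1+\|\rho(g)\|)$. ∎

**Lemma 6.** *Let $F$ be non-empty, relatively open and convex. If $f(u)=0$ for every linear form $f$ that is bounded on $F$, then $u\in F-F$.*

*Proof.* The set $F-F$ is relatively open, convex and symmetric. If it misses $u$, there is a linear form $f$ with $f<f(u)$ on $F-F$ [15, Theorem 11.2]. By symmetry, $f$ is bounded on $F-F$, hence on $F$. Since $0\in F-F$, we have $f(u)>0$, a contradiction. ∎

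### 2.3 Essentially Convex Sets

Essential convexity is preserved by finite intersections, by affine preimages, and by passing from $K$ to $\widehat K$. If $S$ is essentially convex, then $\overline S$ contains every segment with endpoints in $S$, so $\overline S$ is convex.

We also use the fact that $\dim(\overline S\setminus S)<\dim S$ for every non-empty semialgebraic set $S$ [5, §2.8].

## 3 Deciding Bounded Termination

This section proves Theorem 3 and the first part of Theorem 4. Subsection 3.1 replaces $K$ by an open cone. Subsection 3.2 shows that finite runs lift through a removable subspace, so a witness is sufficient. The converse splits according to whether long runs can make arbitrarily large jumps. Subsection 3.3 treats the case where they can, and Subsection 3.4 the case where they cannot. Subsection 3.5 assembles the proof.

### 3.1 Reduction to Open Cones

We treat rational runs at the same time, for use in Corollary 11.

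**Proposition 7.** *Let $K$ be as in Theorem 3 and let $\mathbb F\in\{\mathbb R,\mathbb Q\}$. The following are equivalent.*

1. *$K$ has runs of every finite length with entries in $\mathbb F$.*
2. *There is a subspace $W$, defined over $\mathbb F$ and satisfying (W1) and (W2), such that $C_W$ is long.*

*Proof.* The coordinate $h$ is constant along a run of $\widehat K$. So the runs of $\widehat K$ are exactly the positive multiples of the runs of $K$, with a first coordinate $1$ added, and we may work with $\widehat K$.

*(1) implies (2).* Define $T_n$ as $T_n(\widehat K)$, using only runs over $\mathbb F$. The spans of the $T_n$ decrease, so they equal a fixed subspace $W$ for all $n\ge n_0$. Each projection of $T_{n+1}$ is contained in the other projection of $T_n$. This gives (W1).

The set $P=\overline{\widehat K\cap W}$ is a convex cone. Fix $N$, and consider the runs of length $N$ over $\mathbb F$ that extend by $n_0$ steps in both directions. All their transitions lie in $T_{n_0}\subseteq P$. At each of the $N$ positions, every element of $T_{n_0+N}$ occurs in such a run. We can therefore choose finitely many such runs whose transitions span $W$ at each position.

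Add these runs together. Each transition of the sum is a sum of elements of $P$ that span $W$, so it is interior to $P$ in $W$. Thus (W2) holds and $C_W$ has a run of length $N$.

*(2) implies (1).* The set $B=C_W\setminus\widehat K$ is nowhere dense in $W$. Indeed, it is empty when $K$ is convex, and it is semialgebraic of dimension less than $\dim W$ when $K$ is semialgebraic.

By (W1), every element of $W$ extends in both directions within $W$. So for each $n<N$, the linear map sending $x\in\mathcal R_N(W)$ to $(x_n,x_{n+1})$ is onto $W$. The preimages of $B$ under these maps are therefore nowhere dense in the vector space $\mathcal R_N(W)$.

The set $\mathcal R_N(C_W)$ is non-empty and open in that space, and the points over $\mathbb F$ are dense there. Hence some run of $C_W$ over $\mathbb F$ avoids $B$ at every position. It is a run of $\widehat K$. ∎

### 3.2 A Sufficient Condition for the Existence of Long Runs

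**Proposition 8.** *Let $U$ be removable for the open cone $C$. Then every finite run of $C/U$ is the image of a run of $C$.*

*Proof.* We consider the three cases in turn.

**Case (R1).** We lift the run one step at a time, starting from any lift $y_0$ of its first state. Suppose that $y_0,\dots,y_n$ is a run of $C$ lifting the first $n$ transitions. Let $(g,g')\in C$ lift the next transition, and put $u=y_n-g\in U$. Below, terms with a negative index are omitted.

Since $C$ is open in its span, there is $\varepsilon>0$ such that
$$(y_{n-r+i},y_{n-r+i+1})-\varepsilon(b_i,b_{i+1})\in C\quad(0\le i<r),\qquad (g,g')-\varepsilon(b_r,b_{r+1})\in C.$$
Apply (R1) to $u/\varepsilon$ to obtain $x_0,\dots,x_{r+1}$. Define
$$y'_{n-r+i}=y_{n-r+i}+\varepsilon(x_i-b_i)\quad(0\le i\le r),\qquad y'_{n+1}=g'+\varepsilon(x_{r+1}-b_{r+1}),$$
and leave the earlier states unchanged. All corrections lie in $U$, so $y'$ has the required image.

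As $x_0=b_0$, the transitions up to time $n-r$ are unchanged. For $0\le i<r$, the transition at time $n-r+i$ is the sum of an element of $C$ displayed above and $\varepsilon(x_i,x_{i+1})\in C$. The last transition is
$$(y'_n,y'_{n+1})=\big[(g,g')-\varepsilon(b_r,b_{r+1})\big]+\varepsilon\,(x_r+u/\varepsilon,\ x_{r+1})\in C+C\subseteq C.$$
So $y'$ is a run of $C$.

**Case (R2).** Reverse the run and apply the previous case.

**Case (R3).** For $0\le n<N$, let $(g_n,g'_n)\in C$ lift the $n$-th transition. Put $y_0=g_0$. Given $y_n$, write $y_n=g_n+a_nv$ and set $y_{n+1}=g'_n+\lambda a_nv$. Choose $M$ such that $a_n+M\lambda^n\ge0$ for all $n<N$, and put $z_n=y_n+M\lambda^nv$. Then
$$(z_n,z_{n+1})=(g_n,g'_n)+(a_n+M\lambda^n)(v,\lambda v)\in C+\overline C\subseteq C.$$
So $z$ is the required lift. ∎

### 3.3 Necessary Condition when Successors are Unbounded

In (1), a large jump forces a much larger jump at the next step, so normalised runs have no useful limit. We avoid taking limits. Instead we track which linear forms stay bounded after $k$ steps.

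**Proposition 9.** *Let $C\subseteq V^2$ be a long open cone. At least one of the following holds.*

1. *There are $N\ge1$ and $L$ such that $\|x_1\|\le L\|x_0\|$ for every run $x$ of length $N$.*
2. *Some non-zero subspace satisfies (R1).*

*Proof.* Write $\mathcal R_N=\mathcal R_N(C)$. For $k\le N$, define the subspace
$$Z_{k,N}=\{f\in V^*\mid \exists L\ \ \forall x\in\mathcal R_N\quad|f(x_k)|\le L\|x_0\|\}.$$
We first show that, for any $b\in\mathcal R_N$,
$$f\in Z_{k,N}\iff f(x_k)\text{ is bounded on }\{x\in\mathcal R_N\mid x_0=b_0\}.\tag{2}$$
The forward implication is immediate. Conversely, Lemma 5 applied to $\pm f(x_k)$ gives $|f(x_k)|\le L(1+\|x_0\|)$ on $\mathcal R_N$. Scaling $x$ by arbitrarily large factors removes the constant term.

*A decreasing chain.* Truncating runs shows that $Z_{k,N}\subseteq Z_{k,N+1}$. So $Z_{k,N}$ equals a fixed space $Z_k$ for all large $N$.

We also have $Z_{k+1,N+1}\subseteq Z_{k,N}$. To see this, take $b\in\mathcal R_{N+1}$. Every run of length $N$ from $b_1$ extends backwards to a run of length $N+1$ from $b_0$. So if $f\in Z_{k+1,N+1}$, then $f(x_k)$ is bounded on the runs of length $N$ from $b_1$, and (2) applies. It follows that
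$$V^*=Z_0\supseteq Z_1\supseteq Z_2\supseteq\cdots.$$

If $Z_1=V^*$, the first alternative holds. Otherwise, let $r$ be least such that $Z_r=Z_{r+1}$. Then $1\le r\le\dim V$, and the annihilator $U\subseteq V$ of $Z_r$ is non-zero. We show that $U$ satisfies (R1).

*Verification of (R1).* Fix $N\ge r+1$ such that $Z_{k,N}=Z_k$ for all $k\le r+1$. Fix $b\in\mathcal R_N$, and let
$$F=\{x\in\mathcal R_N\mid x_0=b_0\}.$$
This set is relatively open and convex. Since $Z_r\subseteq Z_k$ for all $k\le r+1$, the linear map
$$\rho(x)=(x_k+U)_{0\le k\le r+1}\in(V/U)^{r+2}$$
is bounded on $F$.

Let $u\in U$, and consider
$$G=\{(x,y,t)\in F\times F\times\mathbb R\mid y_r-x_r=tu\}.$$
This set is relatively open and convex, and it contains $(b,b,0)$.

By (2), the linear forms that are bounded on $\{x_r\mid x\in F\}$ are exactly those in $Z_r$. They all vanish on $U$. By Lemma 6, every multiple of $u$ therefore has the form $y_r-x_r$ with $x,y\in F$. Thus $t$ is unbounded above on $G$.

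On the other hand, $(\rho(x),\rho(y))$ is bounded on $G$. By Lemma 5, $t$ must be unbounded above on the fibre
$$\{(x,y,t)\in G\mid\rho(x)=\rho(y)=\rho(b)\}.$$
This fibre is convex and contains $(b,b,0)$, so it contains a point $(x,y,1)$.

The vectors $x_0,\dots,x_r,y_{r+1}$ are congruent to $b_0,\dots,b_{r+1}$ modulo $U$. The first $r+1$ of them form a run from $b_0$, and
$$(x_r+u,\ y_{r+1})=(y_r,y_{r+1})\in C.$$
This is (R1). ∎

### 3.4 Necessary Condition when Successors are Bounded

**Proposition 10.** *Every long open cone $C$ with $(0,0)\notin C$ has a removable subspace.*

*Proof.* Suppose that no non-zero subspace satisfies (R1) or (R2). Apply Proposition 9 to $C$ and to its converse. We obtain $L$ such that, for all large $n$, every $(x,x')\in T_n(C)$ satisfies
$$\|x'\|\le L\|x\|\qquad\text{and}\qquad\|x\|\le L\|x'\|.\tag{3}$$

Let $Y=\bigcap_n\overline{T_n(C)}$. It is a closed convex cone contained in $\overline C$, and it satisfies (3). The sets $\overline{T_n(C)}$ are nested and each meets the unit sphere, so $Y\ne\{0\}$. By (3), the first projection $X$ of $Y$ is a non-zero closed convex cone.

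*If $(x,x')\in Y$, then $x'\in X$.* Choose $(p_n,p'_n)\in T_{n+1}(C)$ converging to $(x,x')$, and choose $p''_n$ with $(p'_n,p''_n)\in T_n(C)$. By (3), a subsequence of $p''_n$ converges to some $x''$. Then $(x',x'')\in Y$.

*The cone $X$ contains no line.* Let $U=X\cap(-X)$. For $u\in U$, choose $(u,u')$ and $(-u,u'')$ in $Y$. Their sum $(0,u'+u'')$ lies in $Y$, so $u''=-u'$ by (3). Hence $u'\in U$. For any fixed $(b_0,b_1)\in C$, we then have
$$(b_0+u,\ b_1+u')\in C+\overline C\subseteq C.$$
If $U$ were non-zero, it would satisfy (R1) with $r=0$. So $U=\{0\}$.

*An eigenvector.* Since $X$ is closed and contains no line, some linear form $\varphi$ is positive on $X\setminus\{0\}$. The set $B=\{x\in X\mid\varphi(x)=1\}$ is non-empty, compact and convex. For $x\in B$, put
$$\Phi(x)=\{x'/\varphi(x')\mid(x,x')\in Y\}.$$
Each such $x'$ lies in $X$ and is non-zero by (3). So $\Phi(x)$ is a non-empty subset of $B$. It is convex, being the central projection of a convex set. The graph of $\Phi$ is a continuous image of the compact set $\{(x,x')\in Y\mid x\in B\}$, so it is closed.

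By Kakutani's fixed-point theorem, $v\in\Phi(v)$ for some $v\in B$. Thus $(v,\lambda v)\in Y\subseteq\overline C$ for some $\lambda>0$, and $\mathbb Rv$ satisfies (R3). ∎

### 3.5 The Decision Procedure

*Proof of Theorem 3.* Suppose that $K$ has a witness. By (W4), $C_W/U_m$ has the constant run $0$. Applying Proposition 8 successively shows that $C_W$ is long. By Proposition 7, so is $K$.

Conversely, suppose that $K$ is long, and take $W$ from Proposition 7. Every quotient of $C_W$ is a long open cone. As long as $(0,0)\notin C_W/U_i$, Proposition 10 gives a removable subspace $U_{i+1}/U_i$. The dimension of $U_i$ increases at each step, and $C_W/V=\{(0,0)\}$. So the process ends with a witness. ∎

*Proof of Theorem 4(1).* In a witness, $m$ and every integer $r$ are at most $d+1$. Subspaces can be described by spanning vectors, and $C_W/U_i$ by its preimage $C_W+U_i\times U_i$. Closures, relative interiors and conditions (R1)–(R3) are all first-order definable.

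Hence there is a sentence $\psi_d$, computable from $d$, in the language of ordered fields with a predicate for $K$, that expresses the existence of a witness. Substituting a definition of $K$ gives a sentence about the real field, which is decidable. For fixed $d$, this sentence has a fixed number of quantified variables, so it is decidable in polynomial time [2, Chapter 14]. ∎

It also follows that, in a semialgebraic family of convex loops, the parameters with bounded termination form a semialgebraic set. This holds even when the members of the family have no common bound on their run lengths.

**Corollary 11.** *Given an essentially convex semialgebraic $K$ defined over $\mathbb Q$, it is decidable whether the lengths of its rational runs are bounded.*

*Proof.* We semi-decide both answers. By Proposition 7 and the proof of Theorem 3, the lengths are unbounded exactly when $K$ has a witness in which $W$ is rational. We enumerate the rational subspaces $W$ and test each one.

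For the other answer, we test for $N=1,2,\dots$ whether the essentially convex set $S=\mathcal R_N(K)$ has a rational point. The following test is standard for convex sets (compare [13]). If $S$ is non-empty, compute its affine hull $A$, which is defined over the real algebraic numbers. By Subsection 2.3, $S$ has non-empty interior in $A$. So if $A$ is defined over $\mathbb Q$, then $S$ has a rational point. Otherwise, the rational points of $A$ span a computable affine subspace of smaller dimension, possibly empty. Intersect $S$ with it and repeat. ∎

## 4 Undecidability without Essential Convexity

It remains to prove Theorem 4(2). A relation that is not essentially convex has a gap along some line. We use this gap as an approximate Boolean variable, as is done for NP-hardness in [6]. This lets us simulate a multi-path loop with errors that tend to zero.

We start from a known encoding of Turing machines by affine maps [4, 14].

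**Lemma 12.** *Given a rational box $Q\subseteq\mathbb R^3\times\mathbb R^3$ and rational polytopes $R_1,\dots,R_k\subseteq Q$, it is undecidable whether $R_1\cup\dots\cup R_k$ has an infinite run.*

*Proof.* By Hooper's theorem [11], it is undecidable whether a Turing machine has an infinite computation from some configuration, with arbitrary tape contents.

Regard the tape as two stacks over $\{0,\dots,\ell-1\}$, and put $\beta=2\ell$. Store the control state in one variable. Store a stack $a_1a_2\cdots$ as the number $z=\sum_j2a_j\beta^{-j}\in[0,1]$. Pushing $a$ is the update $z\mapsto(z+2a)/\beta$. Popping $a$ has guard $2a\le\beta z\le2a+1$ and update $z\mapsto\beta z-2a$. Each instruction, together with the symbols it pops, defines a polytope.

Every computation gives a run of the union. Conversely, the guards of different symbols are disjoint, and popping undoes pushing on all of $[0,1]$. So the symbols popped along any run define a computation from some configuration. ∎

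*Proof of Theorem 4(2).* Let $S\in\Gamma$ fail to be essentially convex. Since $S$ is semialgebraic, some segment with endpoints in $S$ contains an open interval that misses $S$. By Tarski's principle, the endpoints can be chosen algebraic.

Take a maximal such interval, and parametrise the line as $p+bw$ so that this interval is $0<b<1$. The vectors $p$ and $w$ are algebraic. The set
$$P=\{b\in[-1,2]\mid p+bw\in S\}$$
misses $(0,1)$, and by maximality $0,1\in\overline P$. With auxiliary variables, the condition $b\in P$ is a conjunction of linear constraints and one $S$-constraint.

Take an instance of Lemma 12. Write
$$R_i=\{(z,z')\in Q\mid f(z,z')\le0\text{ for all }f\in\mathcal L_i\},$$
where $\mathcal L_i$ is a finite set of affine forms. Choose a rational $M>0$ that bounds all these forms on $Q$. Consider the $\Gamma$-loop with variables $z,e,b_1,\dots,b_k$, the auxiliary variables, and the constraints
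$$(z,z')\in Q,\qquad 0\le e\le1,\qquad e'=e/2,\qquad b_i\in P,\qquad\sum_ib_i\ge\tfrac12,$$
$$f(z,z')\le e+M(1-b_i)\qquad(1\le i\le k,\ f\in\mathcal L_i).$$
The primed copies of the $b_i$ and of the auxiliary variables are unconstrained, so their values can be chosen afresh at each step.

Suppose that $\bigcup_iR_i$ has an infinite run $(z_n)$. Put $e_n=2^{-n}$. At a step that uses $R_i$, choose $b_i\in P$ close to $1$, and choose $b_j\in P$ non-positive and close to $0$ for each $j\ne i$. As $e_n>0$, all the constraints hold when these values are close enough. So the $\Gamma$-loop has an infinite real run.

Conversely, suppose that the $\Gamma$-loop is long. At each step some $b_i$ is positive, and hence at least $1$. So the transition at time $n$ satisfies $f\le2^{-n}$ for all $f\in\mathcal L_i$, for some $i$. Take the second halves of longer and longer runs. Since $Q$ is compact, a subsequence converges pointwise to an infinite sequence of states. Every transition of this sequence lies in some $R_i$.

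Thus the $\Gamma$-loop is long if and only if it has an infinite real run, if and only if $\bigcup_iR_i$ has an infinite run. Both problems are undecidable by Lemma 12.

Finally, if every relation in $\Gamma$ is essentially convex, then so is every $\Gamma$-loop, by Subsection 2.3. Part (1) then applies, which gives the last assertion of Theorem 4. ∎
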